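\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Propn}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\CH}{\mathcal H}
\newcommand{\CD}{\mathcal D}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ol}{\overline}
\begin{document}

\title{Essential Self-adjointness of Hamiltonian Constraints in Loop Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Loop quantum gravity has had a Hamiltonian constraint
\begin{equation}\label{C}
C(N)=\sum_v N(v)\,(C^E_v+C^L_v)
\end{equation}
for thirty years, but it has not been known whether the spectral theorem applies to it. The operator acts on spin network states, the sum runs over the vertices of a graph, and the lapse $N$ is a real function. The Euclidean term is due to Thiemann \cite{Th1}. Up to a constant it is
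\begin{equation}\label{CE}
C^E_v=\frac{1}{iE(v)}\sum_{I,J,K}\epsilon_{IJK}\,
\tr\big(h_{\alpha_{IJ}}\,h_{s_K}[h_{s_K}^{-1},V_v]\big).
\end{equation}
Here $I,J,K$ label edges at $v$, $E(v)$ is the number of triples of such edges and $V_v$ is the volume operator. The holonomies are taken round a loop $\alpha_{IJ}$ and along a segment $s_K$. The operator is \emph{graph-preserving} if the loop lies in the given graph and \emph{graph-changing} otherwise.

For the Lorentzian term $C^L_v$ we follow Assanioussi, Lewandowski and M\"akinen \cite{ALM}, who use the curvature operator of \cite{AAL}. Thiemann's own Lorentzian term is a different operator. Our results do not cover it, and we return to it in Section~\ref{PROB}.

One needs a self-adjoint version of (\ref{C}) to define physical states by spectral decomposition \cite{LS}. One also needs it for unitary evolution when dust serves as a clock \cite{HP}. Thiemann \cite{Th2} showed that a symmetric version of the Euclidean operator has self-adjoint extensions. Lewandowski and Sahlmann constructed a Hilbert space $\CH_{\rm vtx}$ on which graph-changing constraints can be symmetrised, and left essential self-adjointness open \cite[after (III.33)]{LS}. For the Lorentzian operator of \cite{ALM} even the existence of a self-adjoint extension is posed as an open question \cite[after (IV.24)]{ALM}.

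The closest result known to us is that of Zhang, Lewandowski and Ma \cite{ZLM}. They prove essential self-adjointness for a related operator, which does not contain the volume, on a sector generated by one bivalent vertex. In homogeneous cosmological models the property can hold \cite{KL} or fail \cite{KP}, depending on the cosmological constant. The review \cite{Th4} asserts it for a graph-preserving Lorentzian Hamiltonian, but we know of no published proof.

Our aims are to

(a) find the rate of growth in the spins of the co-triad $h_s[h_s^{-1},V_v]$;

(b) prove essential self-adjointness on every fixed graph;

(c) prove it for graph-changing operators on the whole of $\CH_{\rm vtx}$, with no restriction on valence.

The results for (c) and (b) are as follows. The holonomies may be taken in any fixed irreducible representation.

\begin{Thm}\label{A}
The symmetric Lorentzian constraint $\frac12(C(N)+C(N)^\dagger)$ of {\rm\cite{ALM}} is essentially self-adjoint on the span of the spin network states in $\CH_{\rm vtx}$, for every lapse and every real non-zero Immirzi parameter. So is its Euclidean part. Both statements remain true when a cosmological term of either sign is added.
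\end{Thm}

\begin{Thm}\label{B}
On every finite graph, and for every choice of loops in the graph, the following operators are essentially self-adjoint on the span of the spin network states:

{\rm(i)} the symmetrised Euclidean constraint;

{\rm(ii)} the symmetrised constraint {\rm(\ref{C})}, with or without a cosmological term;

{\rm(iii)} the Euclidean master constraint.
\end{Thm}

In all these cases the evolution computed with a spin cut-off converges to the true evolution, with an error exponentially small in the cut-off (Theorem~\ref{cutoff}).

We grade the Hilbert space by the total spin $n$, so that the constraint becomes a band matrix with operator entries. The curvature and cosmological terms lie on the diagonal, where their size does not matter. Off the diagonal, linear growth is admissible, but growth like $n^{1+\delta}$ can destroy essential self-adjointness even for scalar Jacobi matrices \cite[Chapter VII]{Ber}. The volume grows like $n^{3/2}$, so the commutator in (\ref{CE}) must be made to gain half a power.

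The classical formula does not show this gain. We have $V_v=|Q_v|^{1/2}$ with $Q_v$ cubic in the fluxes, and the Poisson bracket $\{h,V_v\}$ is singular where $Q_v=0$. Indeed Brunnemann and Thiemann \cite{BT} showed that triad-like operators are unbounded on states of zero volume. However, $[Q_v,h]$ is only quadratic in the fluxes, and $x\mapsto|x|^{1/2}$ is H\"older continuous as a function of operators. Hence $[V_v,h]$ grows at most linearly. This bound is uniform in the valence, needs no knowledge of the spectrum of $Q_v$, and is of the best possible order.

For graph-changing operators there is a second difficulty. A graph may be reached from many others, and diffeomorphism averaging makes equivalent contributions add coherently. We control this by bounding the symmetry group of a vertex.

Section~\ref{BM} treats band matrices and Section~\ref{VOL} achieves (a). Theorem~\ref{B} is proved in Section~\ref{GP}. Section~\ref{GC} gives a criterion for general loop assignments, which is used in Section~\ref{SL} to prove Theorem~\ref{A}. Section~\ref{PROB} lists three open problems.

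\section{Band Matrices}\label{BM}

Let $\CH$ be a Hilbert space, not necessarily separable, which is the orthogonal sum of finite-dimensional subspaces called \emph{cells}. Let $\CD$ be the linear span of the cells. Each cell is given a \emph{level} $n\in\{0,1,2,\ldots\}$. We write $P_n$ for the projection onto the closed span $\CH^n$ of the cells of level $n$, and put $u_n=P_nu$ and $\CN=\sum_n nP_n$.

An operator on $\CD$ is \emph{cellular} if it maps each cell into itself. A symmetric cellular operator $R$ is a direct sum of Hermitian matrices. Its closure $\ol R$ is therefore self-adjoint and commutes with every $P_n$.

Let $B=[B_{mn}]$ be a matrix of bounded operators $B_{mn}:\CH^n\to\CH^m$. As in \cite{Vin}, we estimate it through a scalar \emph{control matrix}, here $\kappa_{mn}=\nm{B_{mn}}$. We say that $B$ has \emph{order} $r\geq0$, with \emph{width} $k\geq1$ and \emph{bound} $a$, if
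\[
\kappa_{mn}\leq a(n+1)^r\quad\text{for all }m,n,\qquad
\kappa_{mn}=0\quad\text{if }|m-n|>k .
\]
Such a matrix acts on vectors with finitely many non-zero components $u_n$, and in particular on $\CD$. Its adjoint matrix $B^\dagger=[B_{nm}^*]$ has the same order, and orders add under multiplication. In both cases the new width and bound depend only on the old widths, bounds and orders.

The next theorem is a form of Carleman's criterion \cite[Chapter VII]{Ber}. Versions for Fock space are in \cite{Fal,Vin}. We give the proof because the diagonal entries here may be unbounded.

\begin{Thm}\label{carleman}
If $R$ is symmetric and cellular, and $B=B^\dagger$ has order $1$, then $H=R+B$ is essentially self-adjoint on $\CD$.
\end{Thm}

\begin{proof}
Suppose that $H^*u=\pm iu$, and put $u^M=\sum_{n\leq M}u_n$. Testing the equation against vectors in $\CD$ of level at most $M$ shows that $u^M$ lies in the domain of $R^*=\ol R$, and that
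\[
\ol Ru^M+\sum_{m\leq M}\sum_nB_{mn}u_n=\pm iu^M .
\]
Take the inner product with $u^M$. The contribution of $\ol R$ is real, and so is the sum of the terms with $m,n\leq M$. The imaginary part gives
\[
\nm{u^M}^2\leq\sum_{m\leq M<n}\kappa_{mn}\nm{u_m}\nm{u_n}
\leq ak(M+1)\sum_{|n-M|\leq k}\nm{u_n}^2,
\]
where we used $\kappa_{mn}=\kappa_{nm}\leq a(m+1)$. Therefore
\[
\sum_{M=0}^\infty\frac{\nm{u^M}^2}{M+1}\leq ak(2k+1)\nm u^2<\infty .
\]
Since $\nm{u^M}$ increases to $\nm u$, this forces $u=0$.
\end{proof}

A \emph{cut-off at height} $M$ is the projection $\Pi$ onto the closed span of a family of cells whose levels are bounded and which includes every cell of level at most $M$. The operator $H_\Pi=\ol R\,\Pi+\Pi B\Pi$ is self-adjoint in $\Pi\CH$, since $\Pi B\Pi$ is bounded.

\begin{Thm}\label{cutoff}
Let $H$ be as in Theorem {\rm\ref{carleman}}, let $\psi\in\CD$ and let $T>0$. There are constants $C,\delta>0$ such that
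\[
\nm{e^{-it\ol H}\psi-e^{-itH_\Pi}\psi}\leq Ce^{-\delta M},\qquad|t|\leq T,
\]
for every $M$ and every cut-off $\Pi$ at height $M$ with $\Pi\psi=\psi$.
\end{Thm}

\begin{proof}
We may assume that $t\geq0$. We use the standard device of an exponential weight which weakens with time. Put
\[
c=2ak(2k+1),\quad\lambda(t)=k^{-1}e^{-ct},\quad
u=e^{-itH_\Pi}\psi,\quad w=e^{\lambda(t)(\CN+1)}u .
\]
The operator $\CN$ is bounded on $\Pi\CH$ and commutes with $\ol R$. Since $B=B^\dagger$,
\[
\frac12\frac d{dt}\nm w^2=\lambda'\ip w{(\CN+1)w}
+\operatorname{Im}\sum_{m,n}\sinh(\lambda(m-n))\ip{w_m}{B_{mn}w_n}.
\]
Now $|\sinh(\lambda(m-n))|\leq2k\lambda$ for $|m-n|\leq k$, and
\[
\sum_{m,n}\kappa_{mn}\nm{w_m}\nm{w_n}\leq a(2k+1)\ip w{(\CN+1)w}.
\]
As $\lambda'=-c\lambda$, the norm of $w$ does not increase. Hence $\nm{u_n(t)}\leq C_1e^{-\lambda(T)n}$ for $t\leq T$, where $C_1=\nm{e^{(\CN+1)/k}\psi}$.

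The space $\Pi\CD$ is a core for $\ol R\,\Pi$ in $\Pi\CH$, and $B\Pi$ is bounded. So $u(t)$ lies in the domain of $\ol H$, and
\[
\nm{(\ol H-H_\Pi)u(t)}=\nm{(1-\Pi)Bu(t)}
\leq C_1a(2k+1)\sum_{n>M-k}(n+1)e^{-\lambda(T)n}.
\]
Integrating the derivative of $e^{it\ol H}u(t)$ gives the result with $\delta=\lambda(T)/2$.
\end{proof}

\section{The Volume Operator}\label{VOL}

Let $\gamma$ be a finite oriented graph with edge set $E$, and let $\CH_\gamma=L^2(SU(2)^E)$. By the Peter--Weyl theorem $\CH_\gamma$ is the orthogonal sum of finite-dimensional spaces, one for each assignment of spins $j_e\in\{0,\frac12,1,\ldots\}$ to the edges. These are the cells. Their span $\CD_\gamma$ is the span of the spin network functions.

A \emph{germ} at a vertex $v$ is an end of an edge at $v$. A closed edge at $v$ has two germs there. The \emph{valence} of $v$ is its number of germs. A germ $I$ of the edge $e$ defines an action of $SU(2)$, by $h_e\mapsto gh_e$ if $I$ is the initial end and by $h_e\mapsto h_eg^{-1}$ if it is the final end. Let $L_I=(L_I^1,L_I^2,L_I^3)$ be its angular momentum operators and put $j_I=j_e$. The $L_I^a$ are cellular, and $\nm{L^a_I}\leq j_I$ on each cell. Operators belonging to different germs commute.

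Up to a positive constant, the volume operator of Ashtekar and Lewandowski \cite{AL} is
\[
V_v=|Q_v|^{1/2},\qquad Q_v=\sum_{I<J<K}\epsilon_{IJK}\,L_I\cdot(L_J\times L_K).
\]
The sum is over germs at $v$, and $\epsilon_{IJK}\in\{0,\pm1\}$ is the sign of the determinant of their outgoing tangents. Both operators are symmetric and cellular.

Fix a set $\CV$ of vertices and define the level by
\begin{equation}\label{level}
\CN=\sum_{v\in\CV}\ \sum_{I\text{ at }v}2j_I .
\end{equation}
If we add an edge, or subdivide an edge at a new vertex outside $\CV$, then $\CH_\gamma$ embeds isometrically in the space of the new graph. The embedding intertwines $\CN$, the $L_I$ and $V_v$.

Fix a spin $l>0$. For a path $s$ in $\gamma$, let $h_s$ now denote the holonomy along $s$ in the unitary representation of spin $l$. If $s$ is an edge, traversed in either direction, then multiplication by an entry of $h_s$ changes the spin of that edge by at most $l$. It therefore has order $0$, width $4l$ and bound $1$.

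The following inequality is known. It is a special case of results of Aleksandrov and Peller \cite{AP}, and has a short direct proof.

\begin{Lemma}\label{holder}
Let $A_1$ and $A_2$ be bounded self-adjoint operators on Hilbert spaces $\CH_1$ and $\CH_2$, and let $X:\CH_2\to\CH_1$ be bounded. For $0<\theta<1$,
\[
\big\|\,|A_1|^\theta X-X|A_2|^\theta\big\|\leq c_\theta\nm X^{1-\theta}\nm{A_1X-XA_2}^\theta,
\]
where $c_\theta$ depends only on $\theta$.
\end{Lemma}

\begin{proof}
Put $Y=A_1X-XA_2$. Duhamel's formula
\[
e^{ipA_1}X-Xe^{ipA_2}=ip\int_0^1e^{iupA_1}\,Y\,e^{i(1-u)pA_2}\,du
\]
shows that $\nm{\cos(pA_1)X-X\cos(pA_2)}\leq\min(2\nm X,p\nm Y)$ for $p>0$. By scaling, there is a constant $b_\theta>0$ such that
\[
|x|^\theta=b_\theta\int_0^\infty(1-\cos px)\,p^{-1-\theta}\,dp,\qquad x\in\mathbb R .
\]
The integral converges in norm when $x$ is replaced by $A_1$ or $A_2$. The quantity to be estimated is thus at most
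\[
b_\theta\int_0^\infty\min(2\nm X,p\nm Y)\,p^{-1-\theta}\,dp
=\frac{b_\theta}{\theta(1-\theta)}\,(2\nm X)^{1-\theta}\nm Y^\theta .\qedhere
\]
\end{proof}

\begin{Thm}\label{comm}
Let $v\in\CV$, let $0<r<2$, and let $g$ be an entry of $h_s$ or $h_s^{-1}$ for an edge $s$. Then $[V_v^r,g]$ has order $r$ and width $4l$. Its bound depends only on $l$ and $r$.
\end{Thm}

\begin{proof}
The width is that of $g$. If $s$ does not meet $v$ the commutator vanishes. Suppose that $s$ has exactly one germ $K$ at $v$, and write
\[
Q_v=L_K\cdot W+Q',\qquad W=\sum_{I<J,\ I,J\neq K}\epsilon_{KIJ}\,L_I\times L_J .
\]
Neither $W$ nor $Q'$ involves the edge $s$, so both commute with $g$. Hence
\begin{equation}\label{Qg}
[Q_v,g]=\sum_{a=1}^3[L_K^a,g]\,W^a .
\end{equation}
The operator $[L_K^a,g]$ is multiplication by an entry of the product of a unitary matrix and a spin $l$ generator. Its norm is at most $l$. On a cell of level $n$,
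\[
\nm{W^a}\leq2\sum_{I<J}j_Ij_J\leq\Big(\sum_Ij_I\Big)^2\leq\frac{n^2}4 .
\]
Thus $\nm{[Q_v,g]P_n}\leq ln^2$.

Let $A_1$ and $A_2$ be the restrictions of $Q_v$ to levels $m$ and $n$, which are bounded, and let $X=P_mgP_n$. Then $\nm X\leq1$ and $A_1X-XA_2=P_m[Q_v,g]P_n$. Lemma~\ref{holder} with $\theta=r/2$ gives
\[
\nm{P_m[V_v^r,g]P_n}\leq c_{r/2}\,l^{r/2}\,n^r .
\]
If $s$ is a closed edge at $v$, subdivide it. Then $g$ is a sum of $2l+1$ products $g'g''$ of entries of the kind just treated, and
$[V_v^r,g'g'']=[V_v^r,g']g''+g'[V_v^r,g'']$.
\end{proof}

Let $s$ be an edge, or an initial segment of an edge, leaving $v$ along the germ $K$. The \emph{co-triad} is the matrix of operators
\[
e_s=h_s[h_s^{-1},V_v]=V_v-h_sV_vh_s^{-1}.
\]
For a proper segment it is computed in the subdivided graph. In that case conjugation by $h_s$ adds a constant matrix to each $L^a_K$ and fixes the generators of the other germs at $v$. So in all cases the entries of $e_s$ map $\CD_\gamma$ into itself.

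\begin{Cor}\label{triad}
The entries of $e_s$ have order $1$, with width and bound depending only on $l$.
\end{Cor}

The order cannot be lowered. We check this on the trivalent states of zero volume studied in \cite{BT}.

\begin{Propn}\label{sharp}
Let $l=\frac12$. Suppose that $v$ has three germs, on three distinct edges, with $\epsilon_{123}=1$, and let $s$ be the third edge. Let $\psi$ be a unit vector in $\CD_\gamma$ which is gauge invariant at $v$ and has the same integer spin $j\geq1$ on the three edges. Then
\[
\sum_{A,B}\nm{(e_s)_{AB}\psi}^2\geq j^2/4 .
\]
\end{Propn}

\begin{proof}
We have $Q_v=i[L_1\cdot L_2,L_2\cdot L_3]$. So $Q_v$ has trace zero on the multiplicity space of any given edge spins and total spin at $v$. For total spin $0$ this space is one-dimensional, whence $Q_v\psi=V_v\psi=0$. Since $h_s$ is unitary, the sum to be estimated equals $\sum\nm{V_vg_{AB}\psi}^2$, where $g=h_s^{-1}$.

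The vector $g_{AB}\psi$ has total spin $\frac12$ at $v$. Let $\varphi^\pm_{AB}$ be its components with spin $j\pm\frac12$ on $s$. The Clebsch--Gordan decomposition gives
\[
w_\pm:=\sum_{A,B}\nm{\varphi^\pm_{AB}}^2=\frac{2j+1\pm1}{2j+1}\geq\frac23 .
\]
The two multiplicity spaces concerned are two-dimensional, so $|Q_v|$ acts on them by scalars $\lambda_\pm$. Put $c=j(j+1)$. On $\psi$ we have $L_1\cdot L_2=-c/2$, and $W=L_1\times L_2$ satisfies
\[
W\cdot W=c^2-(L_1\cdot L_2)^2-L_1\cdot L_2\geq\tfrac34c^2 .
\]
By (\ref{Qg}) and the orthogonality of the Pauli matrices,
\[
w_+\lambda_+^2+w_-\lambda_-^2=\sum_{A,B}\nm{[Q_v,g_{AB}]\psi}^2
=\frac12\sum_a\nm{W^a\psi}^2\geq\frac38c^2 .
\]
Since $w_++w_-=2$, one of $\lambda_\pm$ is at least $\sqrt3\,c/4$. The required sum is $w_+\lambda_++w_-\lambda_-\geq\sqrt3\,c/6\geq j^2/4$.
\end{proof}

\section{Graph-preserving Constraints}\label{GP}

In this section $\CV$ is the set of all vertices of $\gamma$. A \emph{monomial of weight} $r$ is a finite product, in any order, of holonomy entries, bounded cellular operators, and commutators $[V_{v_i}^{r_i},g_i]$ as in Theorem~\ref{comm} with $\sum r_i=r$. The adjoint of a monomial is a monomial of the same weight.

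\begin{Thm}\label{fixed}
Let $B$ be a symmetric finite sum of monomials of weight at most $1$, and let $R$ be symmetric and cellular. Then $R+B$ is essentially self-adjoint on $\CD_\gamma$. If $P$ is a cellular orthogonal projection, then $P(R+B)P$ is essentially self-adjoint on $P\CD_\gamma$.
\end{Thm}

\begin{proof}
By Theorem~\ref{comm}, $B$ has order $1$. So has $PBP$, while $PRP$ is symmetric and cellular. Apply Theorem~\ref{carleman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If the loops lie in $\gamma$, then (\ref{CE}) is a finite sum of monomials of weight $1$. This remains so if its factors are reordered, or if it is averaged over several loops, as in the minimal loop prescription of \cite{GT,Th3}. This proves (i).

The curvature operator \cite[(IV.13)--(IV.16)]{ALM} is a finite sum of products of functions of the operators $V_v$, $L_I\cdot L_J$ and $(L_I\times L_J)^2$. It is therefore cellular. In particular this is true of the inverse volume, which is defined to be zero on the kernel of $V_v$. The cosmological term is a real multiple of $\sum N(v)V_v$ and is also cellular. This proves (ii).

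The Euclidean master constraint \cite{GT,Th3} is $\sum_vM_v^\dagger M_v$, where $M_v$ is a multiple of (\ref{CE}) with $V_v$ replaced by $V_v^{1/2}$. Its monomials have weight $\frac12+\frac12$, which proves (iii).
\end{proof}

The projection $P$ may impose gauge invariance, or the condition that no spin be zero, or both. An orthogonal sum of essentially self-adjoint operators is essentially self-adjoint. So Theorem~\ref{B} extends to the graph-preserving operators on the direct sum over all graphs. On a fixed graph, the usual truncation $j_e\leq j_{\max}$ is a cut-off at height $4j_{\max}$, and Theorem~\ref{cutoff} applies to it.

\section{Graph-changing Constraints}\label{GC}

We first describe the vertex Hilbert space of \cite{LS,ALM} in a form suited to estimates. Fix a finite subset $\CV$ of the spatial $3$-manifold $\Sigma$, and consider embedded graphs whose vertices include $\CV$. An \emph{equivalence} from $\gamma$ to $\gamma'$ is a diffeomorphism of $\Sigma$ which fixes each point of $\CV$ and carries the vertices and edges of $\gamma$ onto those of $\gamma'$. It induces a unitary map from $\CH_\gamma$ to $\CH_{\gamma'}$ which preserves the level (\ref{level}).

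Choose a representative $\gamma_x$ of each equivalence class $x$. Let $S_x\subset\CH_{\gamma_x}$ consist of the gauge invariant vectors which have non-zero spin on every edge and are fixed by the equivalences of $\gamma_x$ with itself. Let $\pi_x$ be the projection onto $S_x$, and put
\[
\CH_\CV=\bigoplus_xS_x .
\]
The sum may be over any set of classes which is closed under the moves defined below. As cells we take the joint eigenspaces in $S_x$ of $\CN$ and $\sum_ej_e$. Their span $\CD$ is the span of the spin network states. Gauge invariance is not used in what follows and may be dropped.

A vertex is \emph{non-planar} if the tangents of its germs span three dimensions. At any other vertex $Q_v=0$, also after subdivision of edges, so that (\ref{CE}) vanishes. A \emph{move} $\sigma$ at $v\in\CV$ consists of a class $x=x(\sigma)$ in which $v$ is non-planar, together with an ordered triple $(I,J,K)$ of distinct germs of $\gamma_x$ at $v$.

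A \emph{loop assignment} gives each move a coefficient $b_\sigma\in\mathbb C$, a segment $s_\sigma$ along $K$, and a simple loop $\alpha_\sigma$ which meets $\CV$ only at its base point $v$. Moves with $b_\sigma=0$ are discarded. Let $y(\sigma)$ be the class of $\gamma_x\cup\alpha_\sigma$. Choose an equivalence $f_\sigma$ from this graph to $\gamma_{y(\sigma)}$, and let $U_\sigma$ be the induced unitary map. For $\psi\in S_x\cap\CD$ define
\begin{equation}\label{Av}
A_v\psi=\sum_{\sigma\text{ at }v,\ x(\sigma)=x}
b_\sigma\,\pi_{y(\sigma)}\,U_\sigma\,\tr(h_{\alpha_\sigma}e_{s_\sigma})\,\psi .
\end{equation}

This is the operator of \cite{LS,ALM}. There $\CH_{\rm vtx}$ is the orthogonal sum over all $\CV$ of the spaces $\CH_\CV$ formed from graphs with vertex set exactly $\CV$. The averaging map $\eta$ identifies $S_x$, isometrically and conjugate-linearly, with the corresponding summand \cite[Lemmas III.2 and III.3]{LS}. The Euclidean operator is defined by duality: it sends the functional $\eta(\varphi)$ to $\psi\mapsto\eta(\varphi)(C^E_v\psi)$. For $\varphi\in S_y\cap\CD$ and $\psi\in S_x\cap\CD$ this number is $\ip\varphi{A_v\psi}$. Thus the dual operator corresponds to $A_v^\dagger$ and its adjoint to $A_v$.

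The symmetric constraint on $\CH_\CV$ therefore has the form
\begin{equation}\label{Csym}
C_{\rm sym}(N)=\sum_{v\in\CV}N(v)\Big(\tfrac12(A_v+A_v^\dagger)+R_v\Big).
\end{equation}
Here $R_v$ consists of the symmetrised curvature term and the cosmological term, if present. It preserves each $S_x$ and commutes with $\CN$ and $\sum_ej_e$, so it is cellular.

Join $x(\sigma)$ to $y(\sigma)$ for every move $\sigma$. This divides the set of classes into connected \emph{components}.

\begin{Thm}\label{changing}
Suppose that, on each component,
\begin{equation}\label{schur}
b_1=\sup_x\sum_{x(\sigma)=x}|b_\sigma|<\infty
\qquad\text{and}\qquad
b_2=\sup_y\sum_{y(\sigma)=y}|b_\sigma|<\infty .
\end{equation}
Then {\rm(\ref{Csym})} is essentially self-adjoint on $\CD$, for every lapse and all symmetric cellular operators $R_v$.
\end{Thm}

\begin{proof}
The operator is an orthogonal sum over components, so it is enough to treat one of them.

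The loop $\alpha_\sigma$ passes through only two germs at $\CV$. Hence the entries of $h_{\alpha_\sigma}$ have order $0$, width $4l$ and bound $1$. By Corollary~\ref{triad}, $\tr(h_{\alpha_\sigma}e_{s_\sigma})$ has order $1$, with a width $k$ and a bound $a$ which depend only on $l$. The maps $U_\sigma$ and $\pi_y$ are contractions which preserve the level.

Let $\varphi,\psi\in\CD$ have levels $m$ and $n$, and components $\varphi_y\in S_y$ and $\psi_x\in S_x$. Then $\ip\varphi{A_v\psi}=0$ if $|m-n|>k$. By the Cauchy--Schwarz inequality,
\begin{align*}
|\ip\varphi{A_v\psi}|
&\leq a(n+1)\sum_\sigma|b_\sigma|\,\nm{\varphi_{y(\sigma)}}\,\nm{\psi_{x(\sigma)}}\\
&\leq a(n+1)(b_1b_2)^{1/2}\nm\varphi\,\nm\psi .
\end{align*}
So $A_v$ has order $1$, and therefore so has $A_v^\dagger$. Since $\CV$ is finite, Theorem~\ref{carleman} applies.
\end{proof}

A vector in $\CD$ meets only finitely many components, so the conclusion of Theorem~\ref{cutoff} also holds for these operators.

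As a first application consider the loops of \cite{Th1}. Here $\alpha_\sigma$ runs out along a short segment of $I$, crosses a new arc, and returns along a short segment of $J$. The arc meets $\gamma_x$ only at its ends, which become planar trivalent vertices. Following \cite[footnote 3]{LS}, we use the graphs whose set of non-planar vertices is $\CV$. Then (\ref{Av}) is Thiemann's Euclidean operator with one modification: the projections $\pi_y$ remove the terms in which a segment receives spin zero.

\begin{Cor}
For this assignment, with the coefficients of {\rm(\ref{CE})}, the operator {\rm(\ref{Csym})} is essentially self-adjoint on $\CD$.
\end{Cor}

\begin{proof}
The valence $d$ of a point $v\in\CV$ is constant on a component, and the coefficients are bounded there. At most $d^3$ moves at $v$ leave a given class.

If $y(\sigma)=y$, then $f_\sigma$ maps the new arc to an edge of $\gamma_y$ which ends at a trivalent neighbour of $v$. There are at most $3d$ such edges. Each determines $x(\sigma)$, which is recovered by deleting the edge and forgetting its ends. So at most $3d^4$ moves at $v$ arrive at $y$, and (\ref{schur}) holds.
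\end{proof}

\section{Special Loops}\label{SL}

In \cite{LS,ALM} the new loop meets the graph only at $v$. Each move then raises the valence by two, so the valence is unbounded on a component. To verify (\ref{schur}) we need to know how many moves can be equivalent.

\begin{Lemma}\label{sym}
Let $v\in\CV$ be a non-planar vertex of $\gamma$ with valence $d$.

{\rm(i)} The equivalences of $\gamma$ with itself induce at most $40d$ permutations of the tangent rays of the germs at $v$.

{\rm(ii)} Suppose that edges are analytic and diffeomorphisms are $C^\infty$. Then an equivalence which fixes each of these rays fixes each germ at $v$.
\end{Lemma}

\begin{proof}
(i) Let $\Gamma\subset GL(3,\mathbb R)$ be the group of all linear maps which permute the rays, and let $Z$ be the subgroup which fixes each ray. It is enough to bound the order of the finite group $G=\Gamma/Z$.

Choose a basis along three of the rays. Then $Z$ consists of the positive diagonal matrices whose entries satisfy certain equalities, imposed by the remaining rays. So $Z$ is isomorphic to a real vector space. Hence $H^2(G,Z)=0$, and $G$ lifts to a finite subgroup of $\Gamma$. This subgroup preserves an inner product.

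Its rotations form a subgroup of index at most $2$. A finite rotation group either has order at most $60$, or has a subgroup of index at most $2$ consisting of rotations about one axis. The latter subgroup acts freely on the rays off the axis. There is such a ray, so its order is at most $d$. Thus $|G|\leq\max(120,4d)\leq40d$.

(ii) Let $f$ be such an equivalence. Its derivative at $v$ lies in $Z$, so is diagonalisable with positive eigenvalues. Suppose that some germ has an orbit $I_0,\ldots,I_{p-1}$ with $p>1$, where $I_{i+1}=f(I_i)$ and indices are taken modulo $p$. These germs have a common ray. Choose analytic coordinates at $v$ in which this ray is the positive first axis and $df=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$.

Near $v$, the germ $I_i$ is a curve $(t,\phi_i(t))$, $t\geq0$, where $\phi_i$ is analytic, $\mathbb R^2$-valued and $O(t^2)$. The germs are distinct, so there is a least $q\geq2$ such that the coefficients $a_i$ of $t^q$ in the $\phi_i$ are not all equal.

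Put $\delta_i=a_{i+1}-a_i$. The points of $I_{i+1}$ and $I_i$ with first coordinate $t$ differ by $(0,\delta_it^q)+O(t^{q+1})$. Their images under $f$ differ by $df(0,\delta_it^q)+O(t^{q+1})$, and have first coordinate $\lambda_1t+O(t^2)$. It follows that
\[
\delta_{i+1}=D\delta_i,\qquad D=\lambda_1^{-q}\operatorname{diag}(\lambda_2,\lambda_3).
\]
Hence $D^p\delta_0=\delta_0$. Since $D$ is positive and diagonal, $D\delta_0=\delta_0$, and all the $\delta_i$ are equal. Their sum is zero, so they all vanish. This contradicts the choice of $q$.
\end{proof}

\begin{Propn}\label{count}
Suppose that a loop assignment has the following properties.

{\rm(1)} The loop $\alpha_\sigma$ meets $\gamma_x$ only at $v$, and becomes a closed edge of the new graph.

{\rm(2)} $|b_\sigma|\leq b\,d^{-3}$, where $d$ is the valence of $v$ in $\gamma_x$ and $b$ is a constant.

{\rm(3)} If an equivalence of $\gamma_x$ with itself carries the loop of $(I,J,K)$ onto the loop of $(I',J',K')$, then it carries $\{I,J\}$ onto $\{I',J'\}$.

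Suppose also that one of the following holds.

{\rm(4a)} Edges are analytic and diffeomorphisms are $C^\infty$.

{\rm(4b)} The two tangent rays of each new loop differ from each other and from those of the old germs.

Then {\rm(\ref{schur})} holds on each component.
\end{Propn}

\begin{proof}
Since $\CV$ is finite, we need only consider moves at one vertex $v$. At most $d^3$ of these leave a given class, so they contribute at most $b$ to the first sum in (\ref{schur}).

Fix $y$, and let $v$ have valence $d+2$ in $\gamma_y$. Every move $\sigma$ at $v$ with $y(\sigma)=y$ starts from a class in which $v$ has valence $d\geq3$. The image $\ell=f_\sigma(\alpha_\sigma)$ is a closed edge of $\gamma_y$ at $v$, and there are at most $(d+2)/2\leq d$ such edges.

Now fix $\ell$ as well. Then $x=x(\sigma)$ is determined, being the class of $\gamma_y$ with $\ell$ deleted. If $\sigma$ and $\sigma'$ both give $\ell$, then $f_{\sigma'}^{-1}f_\sigma$ is an equivalence of $\gamma_x$ with itself which carries $\alpha_\sigma$ onto $\alpha_{\sigma'}$. By (3), the pairs $\{I,J\}$ which occur lie in a single orbit of the group of such equivalences.

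In case (4a) this orbit has at most $40d$ elements, by Lemma~\ref{sym}. Each pair $\{I,J\}$ comes from at most $2d$ ordered triples. So at most $d\cdot40d\cdot2d=80d^3$ moves at $v$ arrive at $y$, and they contribute at most $80b$ to the second sum.

In case (4b), let $\mu$ be the greatest number of germs at $v$ with a common ray. No move changes $\mu$, so it is constant on a component. By Lemma~\ref{sym}(i) the orbit has at most $40d\mu^2$ elements, and the contribution is at most $80b\mu^2$.
\end{proof}

Case (4b) uses only first derivatives, and so is available in the semianalytic setting of \cite{LS}. That paper leaves the loop assignment open. The operator of \cite{ALM} is an explicit instance of its construction, and falls under case (4a).

\begin{proof}[Proof of Theorem \ref{A}]
We check the conditions of Proposition~\ref{count} for the special loops of \cite[Section IV.A.1]{ALM}. Conditions (1) and (4a) are part of the definitions there. By \cite[(IV.10)]{ALM}, $|b_\sigma|$ is at most a constant divided by the number of triples of edges at $v$. This gives (2).

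For an old germ $I$, let $k_I$ be its highest order of tangency with any other old germ at $v$. The special loop of $(I,J,K)$ is tangent to $I$ to order $k_I+1$ at one end, and to $J$ to order $k_J+1$ at the other. Its first germ is then tangent to order at most $k_I$ to every old germ other than $I$. Otherwise that germ would be tangent to $I$ to order at least $k_I+1$.

So $I$ is the unique old germ with the highest order of tangency to the first germ of the loop. The same holds for $J$ and the second germ. Smooth diffeomorphisms preserve orders of tangency, and (3) follows.

By Theorem~\ref{changing}, the operator (\ref{Csym}) is essentially self-adjoint in each $\CH_\CV$. This holds whether or not $R_v$ contains the curvature and cosmological terms, and whatever their real coefficients. Taking the orthogonal sum over $\CV$ completes the proof.
\end{proof}

We may take $N$ to be the indicator function of a point. Thus each local constraint $\frac12(A_v+A_v^\dagger)+R_v$ has a unique self-adjoint extension, and hence a uniquely determined spectral resolution.

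\section{Further Problems}\label{PROB}

Thiemann's Lorentzian term \cite{Th1} is a sum of traces
\[
\tr\big(h_{s_I}[h_{s_I}^{-1},\mathcal K]\;h_{s_J}[h_{s_J}^{-1},\mathcal K]\;e_{s_K}\big),
\]
where $\mathcal K$ is the commutator of the total Euclidean constraint with the total volume. This term is not cellular, and our estimates do not give it order $1$.

{\it Problem 1. Is the symmetrised constraint essentially self-adjoint when this term replaces the curvature operator?}

The operator of \cite{ZLM}, for gravity coupled to a scalar field, has off-diagonal terms which are quadratic in the fluxes. Theorem~\ref{carleman} does not apply to matrices of order $2$.

{\it Problem 2. Is that operator essentially self-adjoint at vertices of higher valence?}

We have treated one lapse at a time. A joint spectral resolution of the local constraints requires more.

{\it Problem 3. Do the spectral projections of the local constraints of Section {\rm\ref{SL}} at different vertices commute?}

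\begin{thebibliography}{99}

\bibitem{AP} A. B. ALEKSANDROV and V. V. PELLER, `Operator H\"older--Zygmund functions', Adv. Math. 224 (2010) 910--966.

\bibitem{AAL} E. ALESCI, M. ASSANIOUSSI and J. LEWANDOWSKI, `Curvature operator for loop quantum gravity', Phys. Rev. D 89 (2014) 124017.

\bibitem{AL} A. ASHTEKAR and J. LEWANDOWSKI, `Quantum theory of geometry II: volume operators', Adv. Theor. Math. Phys. 1 (1997) 388--429.

\bibitem{ALM} M. ASSANIOUSSI, J. LEWANDOWSKI and I. M\"AKINEN, `New scalar constraint operator for loop quantum gravity', Phys. Rev. D 92 (2015) 044042. Numbering as in arXiv:1506.00299.

\bibitem{Ber} Yu. M. BEREZANSKII, {\em Expansions in eigenfunctions of selfadjoint operators} (American Mathematical Society, 1968).

\bibitem{BT} J. BRUNNEMANN and T. THIEMANN, `Unboundedness of triad-like operators in loop quantum gravity', Class. Quantum Grav. 23 (2006) 1429; arXiv:gr-qc/0505033.

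\bibitem{Fal} M. FALCONI, `Self-adjointness criterion for operators in Fock spaces', Math. Phys. Anal. Geom. 18 (2015); arXiv:1405.6570.

\bibitem{GT} K. GIESEL and T. THIEMANN, `Algebraic quantum gravity (AQG) I. Conceptual setup', Class. Quantum Grav. 24 (2007) 2465; arXiv:gr-qc/0607099.

\bibitem{HP} V. HUSAIN and T. PAW{\L}OWSKI, `Time and a physical Hamiltonian for quantum gravity', Phys. Rev. Lett. 108 (2012) 141301.

\bibitem{KL} W. KAMI\'NSKI and J. LEWANDOWSKI, `The flat FRW model in LQC: the self-adjointness', Class. Quantum Grav. 25 (2008) 035001; arXiv:0709.3120.

\bibitem{KP} W. KAMI\'NSKI and T. PAW{\L}OWSKI, `The LQC evolution operator of FRW universe with positive cosmological constant', Phys. Rev. D 81 (2010) 024014; arXiv:0912.0162.

\bibitem{LS} J. LEWANDOWSKI and H. SAHLMANN, `A symmetric scalar constraint for loop quantum gravity', Phys. Rev. D 91 (2015) 044022. Numbering as in arXiv:1410.5276.

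\bibitem{Th1} T. THIEMANN, `Quantum spin dynamics (QSD)', Class. Quantum Grav. 15 (1998) 839--873.

\bibitem{Th2} T. THIEMANN, `Quantum spin dynamics (QSD) II', Class. Quantum Grav. 15 (1998) 875--905; arXiv:gr-qc/9606090.

\bibitem{Th3} T. THIEMANN, `The Phoenix project: master constraint programme for loop quantum gravity', Class. Quantum Grav. 23 (2006) 2211.

\bibitem{Th4} T. THIEMANN, `Canonical quantum gravity, constructive QFT and renormalisation', arXiv:2003.13622 (2020).

\bibitem{Vin} G. F. VINCENT-SMITH, `The Ito formula for essentially self-adjoint quantum semimartingales', arXiv preprint (December 2000).

\bibitem{ZLM} C. ZHANG, J. LEWANDOWSKI and Y. MA, `Towards the self-adjointness of a Hamiltonian operator in loop quantum gravity', Phys. Rev. D 98 (2018) 086014; arXiv:1805.08644.

\end{thebibliography}

\end{document}
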